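\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\ca}{\check{a}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

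\title[Bogoliubov theory from the equation of motion]{Bogoliubov Theory in the Gross-Pitaevskii Limit \\ from the Equation of Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bogoliubov's formula for the excitation spectrum of a Bose gas in the Gross-Pitaevskii regime, recovering the main theorem of \cite{HST}. Rather than renormalizing the Hamiltonian, we compute its commutator with a corrected annihilation operator. This one computation yields both the optimal rate of condensation and a two-sided comparison with the resolvent of the Bogoliubov Hamiltonian. We need no unitary conjugation of the Hamiltonian, no correlated trial states and no expansion of the ground state energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=\R^3/\Z^3$ be the unit torus. In the Gross-Pitaevskii regime, $N$ bosons on $\Lambda$ are described by the operator
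\begin{equation}\label{eq:ham}
H_N=\sum_{i=1}^N-\Delta_i+\sum_{i<j}^N V_N(x_i-x_j),\qquad V_N(x)=N^2V(Nx),
\end{equation}
on the space $L^2_s(\Lambda^N)$ of symmetric wave functions. The potential $V\in L^2(\R^3)$ is non-negative, radial and compactly supported. Let $f$ solve $-2\Delta f+Vf=0$ on $\R^3$, with $f\to1$ at infinity. Then (see \cite[Appendix C]{LSSY})
\begin{equation}\label{eq:scat}
0\le f\le 1,\qquad f(x)=1-\frac{\fa}{|x|}\ \text{ for large }|x|,\qquad \int_{\R^3}Vf=8\pi\fa,
\end{equation}
where $\fa$ is the scattering length of $V$.

The ground state energy of \eqref{eq:ham} is $E_N=4\pi\fa N+o(N)$ \cite{LY,LSY}, and states of approximately minimal energy condense \cite{LS1,LS2,NRS}. More precisely, if $\cN_+$ counts the particles with non-zero momentum, then every normalized sequence $\psi_N\in L^2_s(\Lambda^N)$ satisfies
\begin{equation}\label{eq:LS}
\la\psi_N,H_N\psi_N\ra=E_N+o(N)\quad\Longrightarrow\quad\la\psi_N,\cN_+\psi_N\ra=o(N).
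\end{equation}

Bogoliubov \cite{Bog} predicted that the low-lying eigenvalues of $H_N-E_N$ are close to the finite sums
\begin{equation}\label{eq:sums}
\sum_{p\in2\pi\Z^3\setminus\{0\}}n_p\,\eps_p,\qquad \eps_p=\sqrt{|p|^4+16\pi\fa p^2},\qquad n_p\in\{0,1,2,\dots\}.
\end{equation}
Following work on the mean-field regime \cite{Sei,LNSS}, this was proved by Boccato, Brennecke, Cenatiempo and Schlein \cite{BBCS1,BBCS2}. Hainzl, Schlein and Triay \cite{HST} gave a shorter proof, based on three unitary conjugations. Brooks \cite{Br} then found an algebraic approach, the simplest that we are aware of. He derives lower bounds by lifting a two-body Schur complement to the many-body problem, and he matches them with trial states; see also \cite{BBCO}. Trapped gases are treated in \cite{NT,BSS} and more general potentials in \cite{RT}.

The purpose of this paper is to prove the following form of \cite[Theorem 1]{HST} by a more direct argument.

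\begin{theorem}\label{thm:main}
Let $V\in L^2(\R^3)$ be non-negative, radial and compactly supported. Denote by $\lambda_1\le\lambda_2\le\dots$ the eigenvalues of $H_N-E_N$ and by $\mu_1\le\mu_2\le\dots$ the numbers \eqref{eq:sums}, both counted with multiplicity. There are $c,C>0$, depending only on $V$, such that for $1\le\Theta\le cN^{1/8}$
\begin{equation}\label{eq:main}
|\lambda_j-\mu_j|\le CN^{-1/8}\,\Theta^2\qquad\text{whenever }\min(\lambda_j,\mu_j)\le\Theta.
\end{equation}
In particular, as $N\to\infty$, every eigenvalue of $H_N-E_N$ below a threshold $\Theta\le N^{1/17}$ has the form \eqref{eq:sums}, up to an error $\mathcal O(N^{-1/17}\Theta)$.
\end{theorem}

{\it Remark.} The only result about $H_N$ that we quote is the qualitative statement \eqref{eq:LS}. Qualitative condensation is also an input of \cite{BBCS2,HST,Br}. Those works, together with \cite{BBCS1}, determine in addition $E_N$ up to $o(1)$. Our proof neither uses nor provides that expansion.

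\medskip

Our strategy is to justify the linearized Heisenberg equation for the annihilation operators. We multiply the field operator $\ca_x$ by $1+\sum_j\vphi(x-x_j)$, where $\vphi$ is a truncation of $f(N\cdot)-1$. In the commutator of the resulting operator with the Hamiltonian, the scattering equation replaces $V_N$ by a soft potential, and only three further terms appear. This gives operators $B_p$ with $[H_N,B_p]\simeq-\eps_pB_p$, which are close to exact bosonic annihilation operators $\beta_p$. An operator that lowers the energy must annihilate the ground state. Applied to $H_N-\kappa\cN_+$, this remark gives the optimal rate of condensation. We can then show that the resolvent of $H_N-E_N$ has, up to small errors, the same commutation relations with the $\beta_p$ as the resolvent of $\sum_p\eps_p\beta_p^\dagger\beta_p$. By a maximum principle the two resolvents are close, and Theorem \ref{thm:main} follows.

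Compared with \cite{HST,Br}, the savings are the following. First, constants drop out of commutators, so contributions to $E_N$ never have to be identified. Second, in the error terms the kinetic and potential energies only occur through $H_N/N$, which is trivially bounded at low energy. We therefore need no information on the correlation structure of the states involved. Third, upper and lower bounds on all eigenvalues come from the same inequality, so there is no separate construction of trial states.

Several ingredients are taken from earlier work. The closest is \cite{Br}, where annihilation operators with a cubic correction are used to complete a square in the Hamiltonian. Our correction is a different one. It is the linearization of the one-particle Jastrow factor $\prod_j(1+\vphi(x-x_j))$, which appears for instance in the analysis of trial states in \cite{BBCOS}. The scattering solution is truncated as in \cite{NT}, except that our cutoff changes sign. The number-conserving operators $b_p$ are as in \cite{Sei}. The excitation space and the localization formula come from \cite{LNSS}, and the idea of combining localization with \eqref{eq:LS} comes from \cite{BBCS2}. The maximum principle (Lemma \ref{lm:max}) is similar in spirit to transportation cost inequalities for observables with bounded commutators, see \cite{RD}.

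\section{Fock space formalism}\label{sec:fock}

Throughout, $N$ is large, and $A\lesssim B$ means $A\le CB$ with $C$ depending only on $V$. Momenta belong to $2\pi\Z^3$. We write $\la p\ra=(1+p^2)^{1/2}$ and $\hat h_p=\int_\Lambda h(x)e^{-ip\cdot x}\dx$. For $x\in\Lambda$, $|x|$ is the distance from $x$ to the origin.

Let $\cH_m=L^2_s(\Lambda^m)$. On $\bigoplus_m\cH_m$ we denote by $a_p^\dagger,a_p$ the creation and annihilation operators of the plane wave $e^{ip\cdot x}$, and we put $\ca_x=\sum_pe^{ip\cdot x}a_p$. Thus $\ca_x\psi=\sqrt m\,\psi(x,\cdot)$ for $\psi\in\cH_m$. The operator \eqref{eq:ham} is the restriction to $\cH_N$ of
\[
H=\cK+\cV,\qquad \cK=\sum_pp^2a_p^\dagger a_p,\qquad \cV=\frac12\int V_N(x-y)\,\ca_x^\dagger\ca_y^\dagger\ca_y\ca_x\dx\dy .
\]
Since $V\in L^2$, the domain of $H$ in $\cH_m$ consists of the symmetric functions in the Sobolev space $H^2(\Lambda^m)$. We use the abbreviations
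\[
L=H_N-E_N,\qquad \sn=\cN_++1,\qquad \Pi_k=\one(\cN_+=k),
\]
and we measure errors in the norm
\[
\|\psi\|_*^2=\|\psi\|^2+N^{-1}\la\psi,H\psi\ra .
\]
Because $\|V_N\|_1\lesssim N^{-1}$, the constant function shows that $E_N\lesssim N$. Hence
\begin{equation}\label{eq:starL}
\|\psi\|_*^2\lesssim\|\psi\|^2+N^{-1}\la\psi,L\psi\ra\qquad\text{on }\cH_N .
\end{equation}

\begin{lemma}\label{lm:rough}
Let $\psi\in\cH_m$ with $m\le N$. Then
\begin{equation}\label{eq:rough}
\sum_p\|a_p\psi\|_*^2\le N\|\psi\|_*^2,\qquad \sum_k\|\Pi_k\psi\|_*^2\lesssim\|\psi\|_*^2 .
\end{equation}
If $g=g(\cN_+)$, with $g$ real and $1$-Lipschitz on $\{0,\dots,N\}$, then
\begin{equation}\label{eq:IMS}
\big|\la g\psi,Hg\psi\ra-\operatorname{Re}\la g^2\psi,H\psi\ra\big|\lesssim N\|\psi\|_*^2 .
\end{equation}
The left side of \eqref{eq:IMS} does not change if a real function of $\cN_+$ is added to $H$.
\end{lemma}

\begin{proof}
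The first bound holds since $\sum_pa_p^\dagger Ha_p=(m-1)\cK+(m-2)\cV$ on $\cH_m$. Let $P$ be the projection onto constants in $L^2(\Lambda)$, and let $Q=1-P$. We have $\|V_N(x_1-x_2)^{1/2}P_1\|^2=\|V_N\|_1\lesssim N^{-1}$ and $1-Q_1Q_2=P_1+P_2Q_1$. Therefore $\cV_+=\sum_{i<j}Q_iQ_jV_N(x_i-x_j)Q_iQ_j$ satisfies $\cV\lesssim\cV_++N$ and $\cV_+\lesssim\cV+N$. As $\cK+\cV_+$ commutes with $\cN_+$, the second bound follows. Finally, the difference in \eqref{eq:IMS} equals
\[
-\frac12\sum_{|j-k|\le2}\big(g(j)-g(k)\big)^2\la\Pi_j\psi,H\Pi_k\psi\ra,
\]
and $|\la\Pi_j\psi,H\Pi_k\psi\ra|\le N\|\Pi_j\psi\|_*\|\Pi_k\psi\|_*$.
\end{proof}

We will treat all momenta at once. A family $G=(G_p)$ of vectors is identified with the vector-valued function $G(x)=\sum_pe^{ip\cdot x}G_p$, so that
\[
\la G,G'\ra=\sum_p\la G_p,G_p'\ra=\int\la G(x),G'(x)\ra\dx,\qquad \|G\|_{H^s}^2=\sum_p\la p\ra^{2s}\|G_p\|^2 .
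\]
We write $\|G\|=\|G\|_{H^0}$, and we need the two further norms
\[
[G]_1=\Big(\sum_p\la p\ra^2\|G_p\|_*^2\Big)^{1/2},\qquad [G]_2=\|G\|_{H^2}+\sum_p\|G_p\|_* .
\]
For a family $A=(A_p)$ of operators, $A\psi$ stands for the family $(A_p\psi)$. For example, $a\psi$ is the function $x\mapsto\ca_x\psi$, and for $\psi\in\cH_m$, $m\le N$,
\begin{equation}\label{eq:apsi}
\|a\psi\|\le\sqrt N\,\|\psi\|,\qquad \|a\psi\|_{H^1}\le\sqrt N\,\|\psi\|_* .
\end{equation}

We say that a vector has \emph{level} $n\ge1$ if it lies in the range of $\one(\cN_+\le n)$. A family has level $n$ if all its members do. On $\cH_N$ we may assume $n\le N$. The operators estimated below change $\cN_+$ by at most four, and such a shift of $n$ only affects constants. For the same reason, powers of $n$ can afterwards be assigned to either argument of a form. Namely, let $\|\cdot\|_X,\|\cdot\|_Y$ be any of the norms above. If $|\la G,A\psi\ra|\lesssim n^{s+t}\|G\|_X\|\psi\|_Y$ for every $n$ and all $G,\psi$ of level $n$, then
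\begin{equation}\label{eq:weights}
|\la G,A\psi\ra|\lesssim\|\sn^sG\|_X\,\|\sn^t\psi\|_Y\qquad\text{for all }G,\psi .
\end{equation}
To see this, write $\la G,A\psi\ra=\sum_{|j-k|\le4}\la\Pi_jG,A\Pi_k\psi\ra$ and apply Cauchy-Schwarz. Each of our norms satisfies $\sum_j\|\Pi_jG\|_X^2\lesssim\|G\|_X^2$, by \eqref{eq:rough} and, for $[\,\cdot\,]_2$, by Minkowski's inequality. A bound that is a finite sum of such terms is treated term by term.

\section{Renormalized equation of motion}\label{sec:eom}

Fix a real, radial $\chi\in C_c^\infty(\R^3)$, supported in the unit ball, with
\[
\chi(x)=1\ \text{ for }|x|\le1/2,\qquad \int_{\R^3}\frac{\chi(x)}{|x|}\dx=0 .
\]
For a parameter $N^{-1/4}\le\ell\le1/4$, we define on $\Lambda$ the real, even functions
\begin{equation}\label{eq:phiU}
\vphi(x)=\chi(x/\ell)\big(f(Nx)-1\big),\qquad U=-2\Delta\vphi+V_N(1+\vphi).
\end{equation}
All estimates in this section and the next are uniform in $\ell$. We set $\theta_p=\min(1,\ell|p|)$ and note that
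\begin{equation}\label{eq:theta}
\sup_p\sum_{k\ne0}\frac{\theta_k^2}{k^2\la p-k\ra^2}\lesssim\ell .
\end{equation}
Indeed, for $|p-k|\le1/\ell$ we use $\theta_k^2/k^2\le\ell^2$. For the other terms we use Cauchy-Schwarz and $\sum_{k\neq0}\theta_k^4/|k|^4\lesssim\ell$.

\begin{lemma}\label{lm:phi}
We have
\begin{gather*}
|\vphi(x)|\lesssim\frac{\one(|x|\le\ell)}{N|x|},\qquad |U(x)|\lesssim\frac{\one(|x|\le\ell)}{N\ell^3},\\
|\hat\vphi_0|\lesssim N^{-3},\qquad Np^2|\hat\vphi_p|\lesssim\theta_p,\qquad |N\hat U_p-8\pi\fa|\lesssim\theta_p .
\end{gather*}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:scat}. By the scattering equation, $U=0$ for $|x|<\ell/2$. Elsewhere $U=2\fa N^{-1}\Delta\big(\chi(x/\ell)/|x|\big)$, which gives the second bound. The function $\vphi$ differs from $-\fa\chi(x/\ell)/(N|x|)$, which has integral zero, only for $|x|\lesssim1/N$. This gives the third bound. The fourth follows from $\|\vphi\|_1\lesssim\ell^2/N$ and $\|\Delta\vphi\|_1\le\|U\|_1+\|V_N\|_1\lesssim1/N$. The last follows from the bound on $U$ and from $\int U=\int V_Nf(N\cdot)=8\pi\fa/N$.
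\end{proof}

For a function $h$ on $\Lambda$, let $\Phi_h(x)$ denote multiplication by $\sum_jh(x-x_j)$. It acts on families by $(\Phi_hG)(x)=\Phi_h(x)G(x)$. We abbreviate $\Phi=\Phi_\vphi$ and define
\[
d_p=\int e^{-ip\cdot x}\,\Phi(x)\,\ca_x\dx .
\]
For $p\ne0$, the usual number-conserving annihilation operator on $\cH_N$ and its corrected version are
\begin{equation}\label{eq:btilde}
b_p=\frac{a_0^\dagger a_p}{\sqrt N},\qquad \tb_p=b_p+\frac{a_0^\dagger d_p+d_0^\dagger a_p}{\sqrt N}.
\end{equation}
Since $\vphi\in H^2(\Lambda)$, multiplication by $\vphi(x_i-x_j)$ preserves $H^2(\Lambda^m)$. So these operators and their adjoints preserve the domain of $H$, and all commutators below are computed there.

The size of the errors is expressed through
\[
w_n=\sqrt{\ell n}+\frac n{\sqrt N},\qquad \tau_n=\frac1{\ell^2}\sqrt{\frac nN}.
\]
We call a family $r=(r_p)$ of operators defined on $\cH_N$ \emph{negligible} if, for every $n$ and all $G,\psi$ of level $n$,
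\begin{equation}\label{eq:negl}
|\la G,r\psi\ra|\lesssim w_n\big([G]_2+\tau_n[G]_1\big)\|\psi\|_* .
\end{equation}
By \eqref{eq:theta} we have $\sum_p\theta_p\|G_p\|\lesssim\sqrt\ell\,\|G\|_{H^2}$. It is therefore sufficient for \eqref{eq:negl} that, at level $n$ and uniformly in $p$,
\begin{equation}\label{eq:crit}
|\la\xi,r_p\psi\ra|\lesssim\big(w_n\|\xi\|_*+\theta_p\sqrt n\,\|\xi\|\big)\|\psi\|_* .
\end{equation}
The main result of this section is that $\tb_p$ obeys Bogoliubov's equation of motion.

\begin{proposition}\label{prop:eom}
On $\cH_N$, we have
\[
[\tb_p,H]=(p^2+8\pi\fa)\,\tb_p+8\pi\fa\,\tb_{-p}^\dagger+e_p\qquad(p\ne0),
\]
with a negligible family $(e_p)$.
\end{proposition}

Let us explain why this should be expected. Between states with energy of order $N$, Cauchy-Schwarz only bounds $[a_p,\cV]$ by $C\sqrt N$. After the correction, the terms that still contain $V_N$ carry an extra factor $\Phi$. Since $\vphi$ has almost zero mean, this factor is of size $w_n/\sqrt N$, as the next lemma shows.

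\begin{lemma}\label{lm:key}
Let $h=\vphi$ or $h=\ell^2(U-\hat U_0)$. If $G$ has level $n$ and takes values in $\cH_m$, $m\le N$, then
\begin{equation}\label{eq:key}
\sqrt N\,\|\Phi_hG\|\lesssim\sqrt{\ell n}\,\|G\|+\frac n{\sqrt N}\|G\|_{H^1}\le w_n\|G\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lm:phi}, in both cases $|h(x)|\lesssim(N|x|)^{-1}$, $\|h\|_2\lesssim\sqrt\ell/N$ and $|\hat h_0|\lesssim N^{-3}$. With $h_x=h(x-\cdot)$, we decompose
\[
\Phi_h(x)=\hat h_0\,a_0^\dagger a_0+a^\dagger(Qh_x)\,a_0+a_0^\dagger\,a(Qh_x)+\mathrm d\Gamma(Qh_xQ).
\]
At level $n$, the first three operators are bounded by $N|\hat h_0|+C\sqrt{Nn}\,\|h\|_2\lesssim\sqrt{\ell n/N}$. The last operator commutes with $\cN_+$. Identify the range of $\Pi_k$, $k\le n$, with the symmetric tensor power $(QL^2(\Lambda))^{\otimes_sk}$. There it is the sum of the $k$ operators $Q_jh(x-x_j)Q_j$. By Hardy's inequality in the variable $x$, each of them maps $H^1$ to $L^2$ with norm at most $C/N$.
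\end{proof}

We record two consequences. Applying \eqref{eq:key} to a translate of $a\psi$ and using \eqref{eq:apsi}, we find for $\psi\in\cH_m$ of level $n$, $m\le N$, that
\begin{equation}\label{eq:key2}
\sup_{z\in\Lambda}\int\|\Phi(y+z)\,\ca_y\psi\|^2\dy\lesssim w_n^2\|\psi\|_*^2 .
\end{equation}
Applying it to a constant function $\xi\in\cH_{N-1}$, we find for $\xi$ and $\psi\in\cH_N$ of level $n$, and for all $p$, that
\begin{equation}\label{eq:key3}
|\la\xi,d_p\psi\ra|\le\|\Phi\xi\|\,\|a\psi\|\lesssim w_n\|\xi\|\,\|\psi\| .
\end{equation}
Hence $d_p$, $\tb_p-b_p$ and their adjoints have norm at most $Cw_n$ at level $n$.

Next, we compute the commutator of $H$ with $c_p=a_p+d_p$.

\begin{lemma}\label{lm:comm}
On $\cH_N$ and for all $p\in2\pi\Z^3$, we have $[c_p,H]=p^2c_p+u_p+r_p$, where $(r_p)$ is negligible and
\[
u_p=(N-1)\hat U_0\,a_p+\one(p\ne0)\,\frac{8\pi\fa}N\big(a_0^\dagger a_p+a_{-p}^\dagger a_0\big)a_0 .
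\]
\end{lemma}

\begin{proof}
Let $\psi\in\cH_N$, and let $G$ be a finite family in $\cH_{N-1}$, both of level $n$. We have $\la G,c\psi\ra=\la(1+\Phi)G,a\psi\ra$ and $\ca_xH\psi=(H-\Delta_x+\Phi_{V_N}(x))\ca_x\psi$. Therefore
\[
\sum_p\big\la G_p,([c_p,H]-p^2c_p)\psi\big\ra=\la TG,a\psi\ra,\qquad T=\Phi_{V_N}(1+\Phi)+[\cK-\Delta_x,\Phi],
\]
where we used that $\Phi$ commutes with $\cV$. By the definition \eqref{eq:phiU} of $U$,
\begin{equation}\label{eq:T}
T=\Phi_U+\sum_{i\ne j}V_N(x-x_i)\vphi(x-x_j)-2(\nabla_x\Phi)\cdot\nabla_x+2\sum_j\nabla\vphi(x-x_j)\cdot\nabla_j .
\end{equation}
We estimate the corresponding contributions $T_1,\dots,T_4$ to $\la TG,a\psi\ra$.

\emph{Step 1: the soft potential.} Write $\Phi_U=(N-1)\hat U_0+\Phi_{U-\hat U_0}$. The constant gives the first term of $u_p$. In the other part we split $\ca_x=a_0+(\ca_x-a_0)$. Since $\int\|(\ca_x-a_0)\psi\|^2\dx\le n\|\psi\|^2$, Lemma \ref{lm:key} bounds the contribution of $\ca_x-a_0$ by $C\tau_nw_n\|G\|_{H^1}\|\psi\|$. The contribution of $a_0$ equals
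\[
\sum_{p\ne0}\hat U_p\,\Big\la G_p,\Big(a_0^\dagger a_p+a_{-p}^\dagger a_0+\mathrm d\Gamma(Qe^{-ip\cdot x}Q)\Big)a_0\psi\Big\ra .
\]
The term containing $\mathrm d\Gamma$ is given by an operator of norm at most $|\hat U_p|\,n\sqrt N\lesssim n/\sqrt N$. In the other two terms we replace $\hat U_p$ by $8\pi\fa/N$, with an error of norm at most $C\theta_p\sqrt n$. This gives the second term of $u_p$, and both errors satisfy \eqref{eq:crit}.

\emph{Step 2: the three-body term.} We have
\[
T_2=\sum_p\int V_N(x-y)\,e^{-ip\cdot x}\,\big\la\Phi(x)\ca_yG_p,\ca_y\ca_x\psi\big\ra\dx\dy .
\]
By Cauchy-Schwarz and \eqref{eq:key2},
\[
|T_2|\lesssim\sum_p\|V_N\|_1^{1/2}\,w_n\|G_p\|_*\,\la\psi,\cV\psi\ra^{1/2}\lesssim w_n[G]_2\|\psi\|_* .
\]

\emph{Step 3: the derivative in $x$.} Integration by parts gives
\[
T_3=2\la\Delta G,\Phi\,a\psi\ra+2\la\Phi\nabla G,\nabla a\psi\ra .
\]
We apply \eqref{eq:key2} to the first term, and \eqref{eq:key} and \eqref{eq:apsi} to the second. We obtain $|T_3|\lesssim w_n\|G\|_{H^2}\|\psi\|_*$.

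\emph{Step 4: the derivatives in $x_j$.} In momentum space,
\[
T_4=2\sum_p\sum_{k,q\neq0}(k\cdot q)\,\hat\vphi_k\,\la a_qG_p,a_{q+k}a_{p-k}\psi\ra .
\]
Fix $p$. By Cauchy-Schwarz, the sum of the terms with $q+k\ne0$ is bounded by
\[
2\Big(\sum_{k,q}\frac{k^2|\hat\vphi_k|^2}{\la p-k\ra^2}\,q^2\|a_qG_p\|^2\Big)^{1/2}\Big(\sum_{s\ne0}\sum_t\la t\ra^2\|a_sa_t\psi\|^2\Big)^{1/2}
\lesssim\sqrt{\frac\ell N}\,\|G_p\|_*\cdot\sqrt{nN}\,\|\psi\|_*,
\]
where we used Lemma \ref{lm:phi} and \eqref{eq:theta}. The sum of the terms with $q=-k$ is bounded by
\[
\frac CN\sum_{k\ne0}\theta_k\|a_{-k}G_p\|\,\|a_0a_{p-k}\psi\|\lesssim\Big(\frac n{\sqrt N}+\theta_p\sqrt n\Big)\|G_p\|\,\|\psi\| ,
\]
where the two terms on the right come from $k\ne p$ and $k=p$. Thus $T_4$ satisfies \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eom}]
We have $[a_p,H]=p^2a_p+v_p$, with
\[
v_p=\int e^{-ip\cdot x}\,V_N(x-y)\,\ca_y^\dagger\ca_y\ca_x\dx\dy .
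\]
For $\xi\in\cH_{N-1}$, Cauchy-Schwarz gives
\begin{equation}\label{eq:v}
|\la\xi,v_p\psi\ra|\le\big(N\|V_N\|_1\big)^{1/2}\|\xi\|\,\big(2\la\psi,\cV\psi\ra\big)^{1/2}\lesssim\sqrt N\,\|\xi\|\,\|\psi\|_* .
\end{equation}
Taking adjoints and using Lemma \ref{lm:comm}, we find $[a_0^\dagger,H]=-v_0^\dagger$ and $[d_0^\dagger,H]=(v_0-u_0-r_0)^\dagger$. We apply the Leibniz rule to $\sqrt N\,\tb_p=a_0^\dagger c_p+d_0^\dagger a_p$. The two terms $v_0^\dagger a_p$ cancel, and we get
\begin{equation}\label{eq:leibniz}
[\tb_p,H]=p^2\tb_p+\frac{a_0^\dagger u_p-u_0^\dagger a_p}{\sqrt N}+\frac{d_0^\dagger v_p-v_0^\dagger d_p}{\sqrt N}+\frac{a_0^\dagger r_p}{\sqrt N}-\frac{r_0^\dagger a_p}{\sqrt N}.
\end{equation}
In the first fraction, the terms containing $\hat U_0$ cancel. What remains is
\[
8\pi\fa\Big(b_p\big(1-\cN_+/N\big)+\big(1-\cN_+/N\big)b_{-p}^\dagger\Big).
\]
At level $n$, this differs from $8\pi\fa(\tb_p+\tb_{-p}^\dagger)$ by an operator of norm at most $C(n^{3/2}/N+w_n)\lesssim w_n$. The second fraction satisfies \eqref{eq:crit}, by \eqref{eq:key3} and \eqref{eq:v}. The third is negligible by Lemma \ref{lm:comm}, because $a_0/\sqrt N$ does not increase any of our norms. For the fourth, we test Lemma \ref{lm:comm} with a family that has only a zero mode. Together with \eqref{eq:rough}, this gives
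\[
\frac1{\sqrt N}\sum_p|\la r_0G_p,a_p\psi\ra|\lesssim\frac{w_n(1+\tau_n)}{\sqrt N}\sum_p\|G_p\|_*\|a_p\psi\|_*\le w_n\big([G]_2+\tau_n[G]_1\big)\|\psi\|_* . \qedhere
\]
\end{proof}

\section{Diagonalization of the equation of motion}\label{sec:diag}

Let $\cF_+$ be the bosonic Fock space over $QL^2(\Lambda)$, with annihilation operators $\alpha_p$ and number operator $\cN_+$. From now on, momenta are non-zero. By forgetting the occupation number of the zero mode, we identify $\cH_N$ with the subspace $\{\cN_+\le N\}$ of $\cF_+$. The operators $b_p$ and $\tb_p$ are extended by zero to its orthogonal complement. Then
\begin{equation}\label{eq:balpha}
b_p=(1-\cN_+/N)_+^{1/2}\,\alpha_p .
\end{equation}
The coefficients
\[
\gamma_p=\frac{\eps_p+p^2}{2|p|\sqrt{\eps_p}},\qquad \nu_p=\frac{\eps_p-p^2}{2|p|\sqrt{\eps_p}}
\]
satisfy $\gamma_p^2-\nu_p^2=1$, $0\le\nu_p\lesssim|p|^{-2}$ and
\begin{equation}\label{eq:gammanu}
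(p^2+8\pi\fa)\gamma_p-8\pi\fa\,\nu_p=\eps_p\gamma_p,\qquad 8\pi\fa\,\gamma_p-(p^2+8\pi\fa)\nu_p=\eps_p\nu_p .
\end{equation}
On $\cF_+$ we define
\[
\beta_p=\gamma_p\alpha_p+\nu_p\alpha_{-p}^\dagger,\qquad \cM=\sum_p\beta_p^\dagger\beta_p,\qquad D=\sum_p\eps_p\,\beta_p^\dagger\beta_p .
\]
Since $\sum_p\nu_p^2<\infty$, the family $(\beta_p)$ is unitarily equivalent to $(\alpha_p)$. So it has a normalized vacuum $\Omega$, its occupation number states form an orthonormal basis of $\cF_+$, and the eigenvalues of $D$ are $\mu_1,\mu_2,\dots$. From the definition of $\beta_p$ and from $\alpha_p=\gamma_p\beta_p-\nu_p\beta_{-p}^\dagger$, we also get
\begin{equation}\label{eq:MN}
\sn\lesssim\cM+1\lesssim\sn .
\end{equation}
The many-body counterparts of the $\beta_p$ are
\[
B_p=\one(|p|\le N)\,\big(\gamma_p\tb_p+\nu_p\tb_{-p}^\dagger\big).
\]
The next proposition says that $B_p$ approximately lowers the energy by $\eps_p$, and that it is close to $\beta_p$.

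\begin{proposition}\label{prop:B}
The family $\cE_p=[H_N,B_p]+\eps_pB_p$ on $\cH_N$ is negligible. Moreover, let $\delta_p=\beta_p-B_p$. If $\psi\in\cH_N$, $\xi\in\cF_+$ and the family $G$ in $\cF_+$ have level $n$, then
\begin{align}
|\la G,\delta\psi\ra|&\lesssim w_n\|G\|\,\|\psi\|_*,\label{eq:delta1}\\
|\la G,\delta\xi\ra|&\lesssim\Big(\sqrt{\ell n}\,\|G\|+\frac n{\sqrt N}\|G\|_{H^1}\Big)\|\xi\| .\label{eq:delta2}
\end{align}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:eom} and \eqref{eq:gammanu}, $\cE_p=\nu_pe_{-p}^\dagger-\gamma_pe_p$ for $|p|\le N$. The second term is negligible because $\gamma_p$ is bounded. For the first, we test $(e_p)$ with a family whose only member is $\psi$, placed at the mode $-p$. This gives
\[
\sum_p\nu_p|\la\psi,e_{-p}G_p\ra|\lesssim w_n\sum_p\frac{p^2+\tau_n|p|}{p^2}\,\|G_p\|_*\|\psi\|_*\lesssim w_n\big([G]_2+\tau_n[G]_1\big)\|\psi\|_* .
\]

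To prove \eqref{eq:delta1} and \eqref{eq:delta2}, we write $\delta_p=\delta_p'+\delta_p''$, where
\begin{align*}
\delta_p'&=-\gamma_p\frac{a_0^\dagger d_p}{\sqrt N}, & \delta_p''&=\gamma_p\Big(\alpha_p-b_p-\frac{d_0^\dagger a_p}{\sqrt N}\Big)+\nu_p(\alpha_{-p}-\tb_{-p})^\dagger &&\text{for }|p|\le N,\\
\delta_p'&=\gamma_p\alpha_p, & \delta_p''&=\nu_p\alpha_{-p}^\dagger &&\text{for }|p|>N .
\end{align*}
By \eqref{eq:balpha} and $0\le1-(1-t)_+^{1/2}\le\sqrt t$, we have $\|(\alpha-b)\xi\|\le nN^{-1/2}\|\xi\|$. We combine this with \eqref{eq:key3} and \eqref{eq:apsi}, and with the bounds $\sum_p\nu_p^2\lesssim1$ and $\sum_{|p|>N}\nu_p^2\lesssim1/N$. We find $\|\delta''\xi\|\lesssim w_n\|\xi\|$, so $\delta''$ satisfies both estimates.

The modes $|p|>N$ of $\delta'$ contribute at most $CN^{-1}\|G\|\,\|\cK^{1/2}\psi\|$ to \eqref{eq:delta1}, and at most $CN^{-1}\sqrt n\,\|G\|_{H^1}\|\xi\|$ to \eqref{eq:delta2}. For the modes $|p|\le N$, only the components of $G$ and $\xi$ in $\cH_N$ matter. Their contribution is
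\[
-\la G',\Phi\,a\xi\ra=-\la\Phi G',a\xi\ra,\qquad G_p'=\one(|p|\le N)\,\gamma_p\,a_0G_p/\sqrt N .
\]
We obtain \eqref{eq:delta1} by applying \eqref{eq:key2} to the left side, with $\xi=\psi$. We obtain \eqref{eq:delta2} by applying \eqref{eq:key} and \eqref{eq:apsi} to the right side.
\end{proof}

The norms in \eqref{eq:negl} are controlled by a single resolvent. Let $L'\ge0$ be a self-adjoint operator on $\cH_N$ with $H_N\le L'+CN$, and let $z\ge0$. Then, for every family $\Xi$ in $\cH_N$,
\begin{equation}\label{eq:resG}
G_p=\one(|p|\le N)\,(L'+z+\eps_p)^{-1}\,\Xi_p\quad\Longrightarrow\quad[G]_1+[G]_2\lesssim\|\Xi\| .
\end{equation}
Indeed, $\eps_p\ge p^2$ gives $\|G_p\|\le|p|^{-2}\|\Xi_p\|$ and $\|G_p\|_*^2\lesssim(|p|^{-4}+N^{-1}|p|^{-2})\|\Xi_p\|^2$. The sum of the factor in parentheses over $|p|\le N$ is bounded, which is the reason for the cutoff in $B_p$.

\section{Optimal BEC and proof of Theorem \ref{thm:main}}\label{sec:proof}

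We first use Proposition \ref{prop:B} with $\ell$ small but independent of $N$. This gives a new proof of the following bound from \cite{BBCS2}.

\begin{proposition}[Optimal BEC]\label{prop:BEC}
On $\cH_N$, we have $\sn\lesssim L+1$.
\end{proposition}

\begin{proof}
For every $\sigma\in(0,1)$ there is $c_\sigma\in(0,1)$ such that, for large $N$,
\begin{equation}\label{eq:gap}
\la\xi,L\xi\ra\ge c_\sigma N\|\xi\|^2\qquad\text{if }\xi=\one(\cN_+\ge\sigma N)\,\xi .
\end{equation}
Otherwise there would be, along a subsequence, normalized states with energy $E_N+o(N)$ and with $\cN_+\ge\sigma N$, contradicting \eqref{eq:LS}.

Let $0<\kappa\le c_\sigma/2$. Let $\psi$ be a normalized ground state of $L-\kappa\cN_+$, with eigenvalue $\omega\le0$, and set $y=\|\sn^{1/2}\psi\|$. Since $L-\kappa\cN_+\ge\omega\ge-\kappa y^2$, it is enough to show that $y$ is bounded for some fixed $\kappa$. Implicit constants below do not depend on $\ell,\sigma,\kappa$.

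The operator $L'=L-\kappa\cN_+-\omega$ satisfies $L'\ge0$, $L'\psi=0$ and $L'\ge L-\kappa N$. In particular $H_N\le L'+CN$ and $\|\psi\|_*\lesssim1$. For every $1$-Lipschitz function $g$ of $\cN_+$, \eqref{eq:IMS} therefore gives
\[
\la g\psi,L'g\psi\ra\lesssim N,\qquad\text{and hence}\qquad\|g\psi\|_*\lesssim\|g\psi\|+1 .
\]
For $g=(\cN_+-\sigma N)_+$, the first bound and \eqref{eq:gap} show that $\|g\psi\|^2\lesssim1/c_\sigma$. Since $\cN_+\le\sqrt{\sigma N\cN_+}+(\cN_+-\sigma N)_+$, the second bound with $g=\sn^{1/2}$ and $g=\sn$ yields
\begin{equation}\label{eq:apriori}
\|\sn^{1/2}\psi\|_*\lesssim y,\qquad \|\sn\psi\|_*\lesssim\sqrt{\sigma N}\,y+c_\sigma^{-1/2}.
\end{equation}

We now use the equation of motion. Because $L'\psi=0$,
\[
(L'+\eps_p)B_p\psi=\cE_p\psi-\kappa[\cN_+,B_p]\psi .
\]
We take the inner product with $G_p=(L'+\eps_p)^{-1}B_p\psi$ and sum over $p$. The left side becomes $\|B\psi\|^2$, and $[G]_1+[G]_2\lesssim\|B\psi\|$ by \eqref{eq:resG}. For the first term on the right we use \eqref{eq:negl} and
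\[
w_n(1+\tau_n)\lesssim\sqrt{\ell n}+\ell^{-2}n/\sqrt N\qquad(n\le N).
\]
For the second we use $\Pi_j[\cN_+,B_p]\Pi_k=(j-k)\Pi_jB_p\Pi_k$ and the bound $\|B\xi\|\lesssim\sqrt n\,\|\xi\|_*$ at level $n$, which follows from \eqref{eq:MN} and \eqref{eq:delta1}. Assigning all powers of $n$ to $\psi$ as in \eqref{eq:weights}, we arrive at
\[
\|B\psi\|\lesssim(\sqrt\ell+\kappa)\,\|\sn^{1/2}\psi\|_*+\ell^{-2}N^{-1/2}\|\sn\psi\|_* .
\]
By \eqref{eq:delta1}, the same bound holds for $\|\delta\psi\|$, and thus for $\|\beta\psi\|$. Now \eqref{eq:MN} and \eqref{eq:apriori} give
\[
y\lesssim\|\beta\psi\|+1\lesssim\big(\sqrt\ell+\kappa+\ell^{-2}\sqrt\sigma\big)\,y+\ell^{-2}c_\sigma^{-1/2}.
\]
We choose first $\ell$, then $\sigma$, and then $\kappa$ small enough. The first term on the right is then absorbed in the left side, so $y$ is bounded.
\end{proof}

For $z\ge1$, let $R(z)$ be the resolvent $(L+z)^{-1}$, extended by zero from $\cH_N$ to $\cF_+$. Our next goal is to show that it almost satisfies the pull-through formula
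\begin{equation}\label{eq:pullD}
\beta_p(D+z)^{-1}=(D+z+\eps_p)^{-1}\beta_p .
\end{equation}

\begin{proposition}\label{prop:pull}
For $z\ge1$ and $\xi$ in the form domain of $\cM$,
\[
\Big(\sum_p\big\|\beta_pR(z)\xi-R(z+\eps_p)\beta_p\xi\big\|^2\Big)^{1/2}\lesssim\big(N^{-1/8}z^{-1/2}+N^{-1/4}\big)\|\xi\|+N^{-1/2}\|\beta\xi\| .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: moments.} We claim that, for $z\ge1$ and $\xi\in\cF_+$,
\begin{equation}\label{eq:moments}
\|\sn^{1/2}R(z)\xi\|_*\lesssim z^{-1/2}\|\xi\|,\qquad \|\sn R(z)\xi\|_*\lesssim N^{1/4}\|\xi\| .
\end{equation}
Let $\|\xi\|=1$ and $\psi=R(z)\xi$, so that $\la\psi,(L+1)\psi\ra\le1/z$ and $\|(L+1)\psi\|\le1$. We add \eqref{eq:IMS} for $g=\sn^{1/2}$ and for $g=(N-\cN_+)^{1/2}$. Since $L\ge0$, this gives
\[
\la\sn^{1/2}\psi,L\,\sn^{1/2}\psi\ra\le(N+1)\la\psi,L\psi\ra+CN\|\psi\|_*^2\lesssim N/z .
\]
The first claim follows from \eqref{eq:starL} and Proposition \ref{prop:BEC}. Next, let $Y=\la\sn\psi,(L+1)\sn\psi\ra$. By Proposition \ref{prop:BEC}, $\|\sn^{3/2}\psi\|^2\lesssim Y$. Hence \eqref{eq:IMS} with $g=\sn$ gives
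\[
Y\le\|\sn^2\psi\|+CN\lesssim\sqrt{NY}+N,
\]
so $Y\lesssim N$. It follows that $\|\sn\psi\|^2\le\|\sn^{1/2}\psi\|\,\|\sn^{3/2}\psi\|\lesssim\sqrt N$, and \eqref{eq:starL} proves the second claim.

\emph{Step 2: the resolvent identity.} We choose $\ell=N^{-1/4}$, so that $\tau_n=\sqrt n$. Let $\Xi$ be a finite family in $\cF_+$ with $\|\Xi\|=1$. Set $G_p=R(z+\eps_p)\Xi_p$ and $\psi=R(z)\xi$. Since $\cE_p=(L+z+\eps_p)B_p-B_p(L+z)$ and $\beta_p=B_p+\delta_p$,
\begin{equation}\label{eq:three}
\sum_p\big\la\Xi_p,\beta_pR(z)\xi-R(z+\eps_p)\beta_p\xi\big\ra=\la G,\cE\psi\ra+\la\Xi,\delta\psi\ra-\la G,\delta\xi\ra .
\end{equation}
By \eqref{eq:moments}, $\|\sn^{1/2}G_p\|_*\lesssim(z+p^2)^{-1/2}\|\Xi_p\|$. Therefore
\[
\|\sn^{1/2}G\|\lesssim z^{-1/2},\qquad \|\sn^{1/2}G\|_{H^1}\le[\sn^{1/2}G]_1\lesssim1 .
\]
Only the modes $|p|\le N$ contribute to $\la G,\cE\psi\ra$, so \eqref{eq:resG} applies to this term. We use Proposition \ref{prop:B} and \eqref{eq:weights}, assigning $\tau_n$ to $G$ and $w_n$ to $\psi$. With \eqref{eq:moments}, we obtain
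\[
|\la G,\cE\psi\ra|+|\la\Xi,\delta\psi\ra|\lesssim N^{-1/8}\|\sn^{1/2}\psi\|_*+N^{-1/2}\|\sn\psi\|_*\lesssim\big(N^{-1/8}z^{-1/2}+N^{-1/4}\big)\|\xi\| .
\]
For the last term in \eqref{eq:three}, we use \eqref{eq:delta2}, \eqref{eq:weights} and \eqref{eq:MN}:
\begin{align*}
|\la G,\delta\xi\ra|&\lesssim N^{-1/8}\|\sn^{1/2}G\|\,\|\xi\|+N^{-1/2}\|\sn^{1/2}G\|_{H^1}\|\sn^{1/2}\xi\|\\
&\lesssim N^{-1/8}z^{-1/2}\|\xi\|+N^{-1/2}\big(\|\xi\|+\|\beta\xi\|\big).
\end{align*}
Taking the supremum over $\Xi$ concludes the proof.
\end{proof}

The last ingredient is a maximum principle. It says that an approximate solution of the pull-through formula is controlled by its vacuum expectation.

\begin{lemma}\label{lm:max}
Let $X(z)$, $z\in[z_0,\infty]$, be a norm continuous family of bounded self-adjoint operators on $\cF_+$ that preserve the form domain of $\cM$. Suppose that, for some $\rho_1,\rho_2>0$, all $z$, and all $\xi$ in this domain,
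\[
\Big(\sum_p\big\|\beta_pX(z)\xi-X(z+\eps_p)\beta_p\xi\big\|^2\Big)^{1/2}\le\rho_1\|\xi\|+\rho_2\|\beta\xi\| .
\]
Then, for every normalized $\xi$ in this domain,
\[
|\la\xi,X(z_0)\xi\ra|\le\sup_z|\la\Omega,X(z)\Omega\ra|+3\rho_1\|\beta\xi\|+\rho_2\|\beta\xi\|^2 .
\]
\end{lemma}

\begin{proof}
Since $-X$ satisfies the same assumptions, it is enough to prove the upper bound. By density, we may restrict $\xi$ to the range $\cS$ of $\one(D\le K)$, for arbitrary $K>0$. This space is finite dimensional, and it is invariant under $\cM$ and all $\beta_p$. Put $\phi(t)=3\rho_1\sqrt t+\rho_2t$. By compactness, the function
\[
\la\xi,X(z)\xi\ra-\phi\big(\la\xi,\cM\xi\ra\big),\qquad z\in[z_0,\infty],\quad\xi\in\cS,\quad\|\xi\|=1,
\]
has a maximizer $(z,\xi)$. The lemma follows if $t=\la\xi,\cM\xi\ra=\|\beta\xi\|^2$ vanishes, since then $\xi$ is a multiple of $\Omega$.

Suppose that $t>0$, and let $\eta=\phi'(t)$. As $\phi$ is concave, $\phi(s)-\eta s$ is maximal at $s=t$. Hence $(z,\xi)$ also maximizes $\la\xi,(X(z)-\eta\cM)\xi\ra$. Call this maximum $\omega$. Then $X(z')-\eta\cM\le\omega$ as a form on $\cS$ for every $z'$, and $\xi$ is an eigenvector, with eigenvalue $\omega$, of the compression of $X(z)-\eta\cM$ to $\cS$. We test the eigenvalue equation with $\cM\xi\in\cS$ and use $\beta_p\cM=(\cM+1)\beta_p$. This gives
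\begin{align*}
\omega t&=\sum_p\big\la\beta_p\xi,\beta_p(X(z)-\eta\cM)\xi\big\ra\\
&\le\sum_p\big\la\beta_p\xi,(X(z+\eps_p)-\eta\cM-\eta)\beta_p\xi\big\ra+\rho_1\sqrt t+\rho_2t\\
&\le(\omega-\eta)t+\rho_1\sqrt t+\rho_2t .
\end{align*}
This is impossible, because $\eta t=\frac32\rho_1\sqrt t+\rho_2t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $1\le\Theta\le cN^{1/8}$ with $c\le1$. By taking $c$ small, we may assume that $N$ is large. We apply Lemma \ref{lm:max} with $z_0=\Theta$ to
\[
X(z)=R(z)-(D+z)^{-1},\qquad X(\infty)=0 .
\]
By \eqref{eq:pullD} and Proposition \ref{prop:pull}, its assumption holds with $\rho_1=CN^{-1/8}\Theta^{-1/2}$ and $\rho_2=CN^{-1/2}$.

To bound the vacuum expectation, let $\psi_0$ be a normalized ground state of $H_N$. We have $R(1)\psi_0=\psi_0$ and $\|R(1+\eps_p)\|\le1/2$. So Proposition \ref{prop:pull}, with $z=1$ and $\xi=\psi_0$, gives $\|\beta\psi_0\|\lesssim N^{-1/8}$. Since $\cM\ge1-|\Omega\ra\la\Omega|$, it follows that $|\la\Omega,\psi_0\ra|^2\ge1-CN^{-1/4}$. From
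\[
z^{-1}|\la\Omega,\psi_0\ra|^2\le\la\Omega,R(z)\Omega\ra\le z^{-1}=\la\Omega,(D+z)^{-1}\Omega\ra
\]
we get $|\la\Omega,X(z)\Omega\ra|\lesssim N^{-1/4}$ for all $z\ge1$. Lemma \ref{lm:max} now yields the form inequality
\begin{equation}\label{eq:final}
\pm\big(R(\Theta)-(D+\Theta)^{-1}\big)\lesssim N^{-1/8}\big(1+\cM/\Theta\big).
\end{equation}

Suppose that $\min(\lambda_j,\mu_j)\le\Theta$. Consider the span of the first $j$ eigenvectors of $L$ if $\lambda_j\le\mu_j$, and of $D$ otherwise. On this space $\cM\lesssim\Theta$ as a form. In the first case this follows from \eqref{eq:MN} and Proposition \ref{prop:BEC}, and in the second from $\cM\le D$. Using this space in the max-min principle for the other resolvent, we conclude from \eqref{eq:final} that
\[
\frac1{\max(\lambda_j,\mu_j)+\Theta}\ge\frac1{\min(\lambda_j,\mu_j)+\Theta}-CN^{-1/8}.
\]
If $c$ is small enough, the right side is at least $1/(4\Theta)$. Both denominators are then at most $4\Theta$, and multiplying by them proves \eqref{eq:main}.

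Finally, if $1\le\Theta\le N^{1/17}$, then $N^{-1/8}\Theta^2\le N^{-1/17}\Theta$, because $2/17<1/8$. If $\Theta<1$, we apply \eqref{eq:main} with threshold $1$. Since $\mu_2\ge4\pi^2$, it shows that for large $N$ the only eigenvalue below $1$ is $\lambda_1=\mu_1=0$.
\end{proof}

\end{document}
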